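\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\eps{\varepsilon}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cX{\mathcal{X}}
\def\dd{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Aharonov--Bohm eigenvalues with the pole near the boundary]{Aharonov--Bohm eigenvalues with the pole near the boundary: explicit asymptotics in arbitrary simply connected domains}
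\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Dirichlet eigenvalues of an Aharonov--Bohm operator as its pole tends to the boundary of a planar domain, and we compute the leading term of their variation in closed form. The circulation $\alpha\in(0,1)$ is arbitrary, the pole may approach tangentially, the limit eigenvalue may be multiple, and the domain is any simply connected domain of finite area. In particular $\lambda_1^a-\lambda_1\sim 2\pi\alpha(1-\alpha)\varphi_1(a)^2$ along the whole boundary. For a simple eigenvalue whose eigenfunction vanishes to order $j$ at a boundary point, the variation changes sign across exactly $2j-2$ curves ending at that point. A multiple eigenvalue splits into simple ones in all but finitely many directions. The proofs combine a Hartman--Wintner theorem at prime ends, a finite dimensional reduction and the exact solution of the limit problem.
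\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2\simeq\C$ be a simply connected domain of finite area. For $a\in\Omega$ and $\alpha\in(0,1)$, the Aharonov--Bohm potential with pole $a$ and circulation $\alpha$ is
\[
A_a(x)=\alpha\,\frac{\big(-(x_2-a_2),\,x_1-a_1\big)}{|x-a|^2}.
\]
Every non-integer circulation is gauge equivalent to one in $(0,1)$. Given a weight $p\in L^\infty(\Omega)$, $p>0$, we consider the problem
\begin{equation}\label{eq:main}
(i\nabla+A_a)^2\varphi=\lambda\,p\,\varphi\quad\text{in }\Omega,\qquad \varphi=0\quad\text{on }\partial\Omega .
\end{equation}
Its eigenvalues, repeated according to multiplicity, are $\lambda_1^a\le\lambda_2^a\le\cdots$. We write $\lambda_k$ for the Dirichlet eigenvalues of the Laplacian with the same weight, and $\varphi_k$ for real eigenfunctions, orthonormal in $L^2(\Omega,p)$.

Much of the interest in the map $a\mapsto\lambda_k^a$ comes from the link between the case $\alpha=1/2$ and spectral minimal partitions, see \cite{BNNT} and the references there. Its behavior at interior points is studied in \cite{BNNT,AF1,AF2} for $\alpha=1/2$, and in \cite{AFNN2} for other circulations. Here we are concerned with the boundary, where $\lambda_k^a\to\lambda_k$ by \cite{BNNT,Lena}.

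The first rates for this convergence are due to Noris, Nys and Terracini \cite{NNT}, for $\alpha=1/2$ and smooth $\Omega$. Suppose that $\lambda_k$ is simple and that $\varphi_k$ has a zero of order $j$ at $b\in\partial\Omega$. They prove that $\lambda_k^a-\lambda_k\le -C|a-b|^{2j}$ if $j\ge2$ and $a\to b$ along a nodal line, and that $\lambda_k^a-\lambda_k\ge C\dist(a,\partial\Omega)^2$ if $j=1$. They ask what happens when $j\geq2$ and the pole is off the nodal lines \cite[Remark 1.9]{NNT}. For $j=1$ the second bound was turned into an asymptotic equivalence by Nys \cite{Nys}. To our knowledge, the strongest result available is the following one, by Abatangelo, Felli, Noris and Nys.

\begin{theorem}[\cite{AFNN}]\label{thm:AFNN}
Let $\alpha=1/2$, let $\Omega$ be bounded and of class $C^{2,\tau}$, with boundary flattened near $b$, and let $p\in C^1(\overline\Omega)$. Let $\lambda_k$ be simple and let $\varphi_k$ have at $b$ a zero of order $j$ with leading coefficient $\beta$. If $a\to b$ along a fixed half-line forming an angle $\theta\in(0,\pi)$ with the boundary, then
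\[
(\lambda_k-\lambda_k^a)/|a-b|^{2j}\to\beta^2\,\mathfrak c(\theta).
\]
The function $\mathfrak c$ is continuous and tends to $0$ at $0$ and $\pi$. It is positive on the tangents to the nodal lines, and negative on the bisectors of the $j$ sectors which these tangents determine.
\end{theorem}

The function $\mathfrak c$ is characterized in \cite{AFNN} by a minimization problem. Theorem \ref{thm:AFNN} does not give its value, nor its sign in the remaining directions, and it does not cover tangential approach. The aim of this paper is to settle these points and, at the same time, to remove the assumptions on the circulation, on the multiplicity and on the regularity of $\Omega$.

Since $\partial\Omega$ may be irregular, we locate the pole by conformal coordinates. Let $\HH=\{z=x+iy:y>0\}$, let $\Phi$ be any conformal map of $\HH$ onto $\Omega$, and write
\[
a=\Phi(\zeta),\qquad \zeta=\xi+i\eta=re^{i\theta},\quad 0<\theta<\pi .
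\]
We study the limit $\zeta\to0$. Every prime end of $\Omega$ corresponds to $0$ for a suitable choice of $\Phi$. At a smooth boundary point $b$ one can think of $r$ as $|a-b|$, of $\eta$ as $\dist(a,\partial\Omega)$, and of $\theta$ as the angle with the boundary; see Appendix \ref{app}. Set $\psi_j(z)=\Im z^j$. The first fact we need is that the order of vanishing makes sense in this generality.

\begin{proposition}\label{prop:order}
Let $\varphi\not\equiv0$ be a real Dirichlet eigenfunction of the Laplacian with weight $p$. Then $u=\varphi\circ\Phi$ belongs to $C^1(\overline\HH)$, and there are an integer $j\ge1$ and $\beta\in\R\setminus\{0\}$ such that
\[
\nabla u(z)=\beta\,\nabla\psi_j(z)+o(|z|^{j-1})\qquad\text{as }z\to0 .
\]
\end{proposition}

We call $j$ the \emph{order} of $\varphi$ and $\beta$ its \emph{leading coefficient}. Define trigonometric polynomials $P_n$ by
\begin{equation}\label{eq:Pn}
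(1-e^{i\theta}t)^{-\alpha}(1-e^{-i\theta}t)^{\alpha-1}=\sum_{n\ge0}P_n(\theta)\,t^n ,
\end{equation}
and let
\[
Q_j(\theta)=\frac{\pi j}{2}\,\frac{|P_{j-1}(\theta)|^2-|P_j(\theta)|^2}{\sin^2\theta}.
\]
Our first main result is the following.

\begin{theorem}\label{thm:simple}
Let $\lambda_k$ be simple and let $\varphi_k$ have order $j$ and leading coefficient $\beta$. Then, uniformly in $\theta\in(0,\pi)$,
\begin{equation}\label{eq:simple}
\lambda_k^a-\lambda_k=\eta^2r^{2j-2}\big(\beta^2Q_j(\theta)+o(1)\big)\qquad\text{as }\zeta\to0 .
\end{equation}
The function $Q_j$ extends continuously to $[0,\pi]$, with $Q_j(0)=Q_j(\pi)=2\pi\alpha(1-\alpha)j^2$. It has exactly $2j-2$ zeros $\theta_1<\dots<\theta_{2j-2}$. They are simple, and $\frac{n\pi}{2j}<\theta_n<\frac{(n+1)\pi}{2j}$.
\end{theorem}

For $\alpha=1/2$ we have $P_n(\theta)=\mathsf L_n(\cos\theta)$, where $\mathsf L_n$ is the Legendre polynomial. Hence the function in Theorem \ref{thm:AFNN} is
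\[
\mathfrak c(\theta)=\frac{\pi j}{2}\big(\mathsf L_j(\cos\theta)^2-\mathsf L_{j-1}(\cos\theta)^2\big).
\]

In the directions $\theta_n$ the leading term of \eqref{eq:simple} vanishes. The next theorem describes what happens there and completes the answer to the question raised in \cite{NNT}.

\begin{theorem}\label{thm:curves}
In the setting of Theorem \ref{thm:simple}, suppose that $p\in C^1(\Omega)$. For some $r_0>0$ the set $\{\zeta\in\HH: r<r_0,\ \lambda_k^a=\lambda_k\}$ consists of exactly $2j-2$ disjoint arcs $\theta=\Theta_n(r)$ of class $C^1$, with $\Theta_n(r)\to\theta_n$ as $r\to0$. The sign of $\lambda_k^a-\lambda_k$ alternates in the $2j-1$ regions into which these arcs divide the half disk, and it is positive in those adjacent to the real axis.
\end{theorem}

We turn to an eigenvalue $\lambda=\lambda_k=\dots=\lambda_{k+m-1}$ of multiplicity $m\geq1$. The eigenfunctions of order $>j$ form, together with $0$, a subspace of codimension at most one among those of order $\ge j$. Therefore the eigenspace has a real orthonormal basis, unique up to signs, with orders $j_1<\dots<j_m$. Let $\beta_1,\dots,\beta_m$ be the corresponding leading coefficients. We set
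\begin{equation}\label{eq:Ejl}
\cE_{jl}(\zeta)=\frac{\pi jl}{j+l}\,r^{j+l}\Big(P_{j-1}(\theta)\overline{P_{l-1}(\theta)}-P_j(\theta)\overline{P_l(\theta)}\Big),
\end{equation}
and, for $1\le n\le m$,
\[
\omega_n=\eta^{2n}r^{2(j_n-n)},\qquad
\cM_n(\theta)=\frac{\det\big(\cE_{j_lj_{l'}}(\zeta)\big)_{l,l'\le n}}{\omega_1\cdots\omega_n},\qquad \cM_0=1 .
\]
By homogeneity $\cM_n$ depends only on $\theta$; it extends continuously to $[0,\pi]$ by Lemma \ref{lem:minors}. We also need the positive constants
\begin{equation}\label{eq:constants}
\gamma_n=2\pi n\,\frac{4^n(n!)^2}{((2n)!)^2}\prod_{l=0}^{n-1}(l+\alpha)(l+1-\alpha),\qquad
\nu_n=\frac{j_n}{n!}\prod_{l<n}(j_n-j_l).
\end{equation}

\begin{theorem}\label{thm:multiple}
Let $\delta_1,\dots,\delta_m$ be the numbers $\lambda_k^a-\lambda,\dots,\lambda_{k+m-1}^a-\lambda$, arranged so that $|\delta_1|\ge\dots\ge|\delta_m|$, and let $e_n$ be their $n$-th elementary symmetric function. Then, uniformly in $\theta\in(0,\pi)$,
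\begin{equation}\label{eq:symmetric}
e_n=\omega_1\cdots\omega_n\big(\beta_1^2\cdots\beta_n^2\,\cM_n(\theta)+o(1)\big)\qquad\text{as }\zeta\to0 .
\end{equation}
If moreover $\theta\to\theta_*\in[0,\pi]$ and $\cM_{n-1}(\theta_*)\ne0$, then
\begin{equation}\label{eq:branch}
\frac{\delta_n}{\eta^{2n}r^{2(j_n-n)}}\to\beta_n^2\,\frac{\cM_n(\theta_*)}{\cM_{n-1}(\theta_*)} .
\end{equation}
Apart from finitely many exceptional values of $\theta_*$, the $m$ limits \eqref{eq:branch} exist and are nonzero, so that $\lambda$ splits into $m$ simple eigenvalues. Furthermore:
\begin{itemize}
\item[(i)] the normal direction $\theta_*=\pi/2$ is not exceptional, and there the limit has the sign of $(-1)^{j_n-1}$;
\item[(ii)] the tangential directions $\theta_*=0,\pi$ are not exceptional, and there the limit equals $(-1)^{n-1}\gamma_n\nu_n^2\beta_n^2$;
\item[(iii)] if $j_n=n$ for every $n$, then $\delta_n\sim(-1)^{n-1}\gamma_n\beta_n^2\eta^{2n}$, however $\zeta$ tends to $0$.
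\end{itemize}
\end{theorem}

At the lowest order there is a formula which makes no reference to $\Phi$ and holds along the whole boundary.

\begin{theorem}\label{thm:universal}
As $\dist(a,\partial\Omega)\to0$,
\[
\frac{\lambda_1^a-\lambda_1}{\varphi_1(a)^2}\to2\pi\alpha(1-\alpha).
\]
More generally, if $\lambda=\lambda_k=\dots=\lambda_{k+m-1}$ has multiplicity $m$, then
\[
\lambda^a_{k+m-1}-\lambda=2\pi\alpha(1-\alpha)\sum_{n=k}^{k+m-1}\varphi_n(a)^2+o(\varphi_1(a)^2),
\]
and $\lambda_n^a-\lambda=o(\varphi_1(a)^2)$ for $k\le n<k+m-1$.
\end{theorem}

Several ideas below come from earlier work. The formulation on a cracked domain, and the crack energy of Section \ref{sec:reduction}, are those of \cite{AFNN} and of Felli, Noris, Ognibene and Siclari \cite{FNOS}; colliding poles of any circulation are treated in this way in \cite{FNS}. Our reduction is a variant of Colin de Verdi\`ere's lemma on small eigenvalues \cite{CdV}, see also \cite{BS,BORS}. That lemma was recently used by Felli, Roychowdhury and Siclari \cite{FRS} for a pole approaching a Neumann boundary, where the rate is logarithmic and the largest branch separates from the others. Sorting an eigenspace by orders of vanishing is the order decomposition of \cite{ALM}, and the iteration in Section \ref{sec:order} follows Hartman and Wintner \cite{HW}. For an interior pole with $\alpha=1/2$, the leading constant was computed in \cite{AFL}. What we add is the control of the eigenfunctions at an arbitrary prime end, error bounds that stay sharp enough under tangential approach, and the exact solution of the limit problem.

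\begin{remark}
We give no rate for the remainders. In the exceptional directions of a multiple eigenvalue, \eqref{eq:symmetric} holds but need not determine each branch. Multiply connected domains and several poles are not considered.
\end{remark}

The paper is organized as follows. In Section \ref{sec:prelim} we move the problem to a half-plane with a crack. Section \ref{sec:order} contains the proof of Proposition \ref{prop:order}. In Section \ref{sec:reduction} we reduce the eigenvalue variation to a local Hermitian form, which we compute in Section \ref{sec:profile}. Theorems \ref{thm:simple}, \ref{thm:multiple} and \ref{thm:universal} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:curves} in Section \ref{sec:curves}. Appendix \ref{app} restates Theorem \ref{thm:simple} at smooth points and at corners.

\section{Preliminaries}\label{sec:prelim}

We write $D_\rho(s)$ for the open disk with center $s$ and radius $\rho$. Integrals without a differential are with respect to area. The letter $C$ denotes constants independent of $\zeta$.

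Let $q=(p\circ\Phi)|\Phi'|^2$. Since $\Omega$ has finite area, $|\Phi'|^2\in L^1(\HH)$, and by subharmonicity
\[
y^2|\Phi'(z)|^2\le\frac4\pi\int_{D_{y/2}(z)}|\Phi'|^2 .
\]
The disks $D_{y/2}(z)$ leave every compact subset of $\HH$ when $z$ does. Hence
\begin{equation}\label{eq:q}
q\in L^1(\HH),\qquad y^2q\in L^\infty(\HH),\qquad y^2q\to0\ \text{ as $z$ leaves the compact subsets of }\HH .
\end{equation}
This is all that we shall use about the domain. Let $\cH=L^2(\HH,q)$, with scalar product $\langle\cdot,\cdot\rangle$, linear in the first variable, and norm $\|\cdot\|$. The unweighted norm is $\|\cdot\|_2$.

Let $S$ be a closed segment joining $\zeta$ to a point of $\R$. Unless otherwise stated, $S=[\xi,\zeta]$ is the vertical one. Gradients are taken in $\HH\setminus S$, and we set
\[
\cX=\{v\in H^1_{loc}(\HH\setminus S,\C):\ \nabla v\in L^2,\ v/y\in L^2\}.
\]
A function $v\in\cX$ has two traces $v_\pm$ on $S$, where $v_+$ is reached from $v_-$ by one counterclockwise turn around $\zeta$. We define
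\[
\cD=\{v\in\cX:v_+=v_-\},\qquad \cD_\zeta=\{v\in\cX:v_+=e^{2\pi i\alpha}v_-\}.
\]
The one dimensional Hardy inequality on vertical lines gives
\begin{equation}\label{eq:hardy}
\|v/y\|_2\le2\|\nabla v\|_2,\qquad v\in\cX .
\end{equation}
Changing $S$ amounts to multiplying the elements of $\cD_\zeta$ by a constant of modulus one between the two cracks. So \eqref{eq:hardy} holds in $\cD_\zeta$ for any $S$.

The space $\cD$ is the completion of $C_c^\infty(\HH)$ for the norm $\|\nabla v\|_2$. Similarly, a dense subset of $\cD_\zeta$ is formed by the functions with compact support in $\HH\setminus\{\zeta\}$ that are smooth, and continue smoothly across $S$ once the factor $e^{2\pi i\alpha}$ is removed. We call them \emph{test functions}. To see the density, one cuts off near $\R\cup\{\infty\}$ using \eqref{eq:hardy}, cuts off near $\zeta$ using the Poincar\'e inequality on circles, which holds because $e^{2\pi i\alpha}\neq1$, and mollifies.

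Let $\vartheta$ be a continuous argument of $\Phi-a$ in $\HH\setminus S$. For $\varphi\in C_c^\infty(\Omega\setminus\{a\})$ put $v=e^{i\alpha\vartheta}\,\overline{\varphi\circ\Phi}$. This is a bijection onto the test functions, and
\[
\int_\Omega|(i\nabla+A_a)\varphi|^2=\|\nabla v\|_2^2,\qquad \int_\Omega p|\varphi|^2=\|v\|^2 .
\]
Thus the form domain of \eqref{eq:main}, which is the completion of $C_c^\infty(\Omega\setminus\{a\})$, is identified with $\cD_\zeta$. For $f\in\cH$ define $K_\zeta f\in\cD_\zeta$ by
\[
\int\nabla K_\zeta f\cdot\nabla\bar\phi=\langle f,\phi\rangle\qquad\text{for all }\phi\in\cD_\zeta ,
\]
and define $Kf\in\cD$ in the same way with $\cD$ in place of $\cD_\zeta$. By \eqref{eq:q}, \eqref{eq:hardy} and Rellich's theorem, $K_\zeta$ and $K$ are compact positive operators on $\cH$. Their eigenvalues are $1/\lambda_k^a$ and $1/\lambda_k$ respectively. Moreover,
\begin{equation}\label{eq:Kbound}
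\|\nabla K_\zeta f\|_2+\|\nabla Kf\|_2\le C\|f\| .
\end{equation}
From now on $\lambda$ is a fixed eigenvalue of the Laplacian and $E=\{u\in\cH:u=\lambda Ku\}$. We denote by $u_1,\dots,u_m$ the orthonormal basis of $E$ with orders $j_1<\dots<j_m$, once Proposition \ref{prop:order} is proved.

\section{Proof of Proposition \ref{prop:order}}\label{sec:order}

In this section $q$ is extended to $\C$ as an even function of $y$, and all other functions on $\HH$ as odd functions of $y$. We write $\partial=\frac12(\partial_x-i\partial_y)$, so that $|\nabla u|=2|\partial u|$ for real $u$. For $U\subset\C$ let
\[
\kappa(U)=\sup_{z\in\C}\int_U\frac{|\Im w|\,q(w)}{|w-z|}\dd w .
\]
Where $|w-z|\ge|\Im w|/2$ the integrand is at most $2q$. Elsewhere we have $|w-z|<|\Im z|<\frac32|\Im w|$. Consequently
\begin{equation}\label{eq:kappa}
\kappa(U)\le2\int_Uq+3\pi\sup_U y^2q .
\end{equation}
By \eqref{eq:q}, $\kappa(\C)$ is finite, and $\kappa(U)$ is small if $U$ avoids a large compact subset of $\C\setminus\R$. In particular $\kappa(D_\rho(0))\to0$ as $\rho\to0$.

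Let $\cC f(z)=\frac1\pi\int f(w)(z-w)^{-1}\dd w$ be the Cauchy transform, which satisfies $\bar\partial\,\cC f=f$. If $|f|\le M|y|q$ and $f=0$ outside $U$, then $|\cC f|\le M\kappa(U)/\pi$. Also $\cC f$ is continuous, since it is a uniform limit of transforms of bounded functions with compact support.

\begin{lemma}\label{lem:C1}
Every $u\in E$ belongs to $C^1(\C)$, vanishes on $\R$ and satisfies $\bar\partial\partial u=-\frac\lambda4qu$ in the distributions on $\C$.
\end{lemma}

\begin{proof}
We may take $u$ real. If $f\in\cH$ and $|f|\le Cy$, then
\begin{equation}\label{eq:cauchy}
\partial(Kf)=-\tfrac14\,\cC(qf).
\end{equation}
Indeed, when $f$ has compact support in $\HH$, $Kf$ is the logarithmic potential of the odd function $qf$. The general case follows by truncation.

Let $Z\subset\HH$ be compact and let $Tv=\lambda K(1_{\HH\setminus Z}\,v)$. If $Z$ is large enough, then $\|\nabla Tv\|_2\le\frac12\|\nabla v\|_2$ for $v\in\cD$, by \eqref{eq:q} and \eqref{eq:hardy}. If $v\in\cD$ is real and has bounded gradient, then $|v|\le y\|\nabla v\|_\infty$. So, by \eqref{eq:kappa} and \eqref{eq:cauchy}, $\nabla Tv$ is continuous and $\|\nabla Tv\|_\infty\le\frac12\|\nabla v\|_\infty$ for large $Z$.

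The function $u$ is bounded on $Z$ by interior regularity, so $u_0=\lambda K(1_Zu)$ has a bounded continuous gradient. From $u=u_0+Tu$ we get $u=\sum_{n\geq0}T^nu_0$ in $\cD$, and the series of the gradients converges uniformly. Hence $u\in C^1(\C)$ and $|u|\le C|y|$. The equation follows from \eqref{eq:cauchy} with $f=\lambda u$.
\end{proof}

It is essential that the constants in the next lemma do not depend on $n$.

\begin{lemma}\label{lem:HW}
Let $u\in E$ be real, $s\in\R$ and $D=D_\rho(s)$, and suppose that $\kappa:=\lambda\kappa(D)\le1$. Set $g_n=\partial u/(z-s)^n$, and assume that $g_n$ is bounded in $D$ for some $n\ge0$.
\begin{itemize}
\item[(i)] We have $g_n=H+T$, where $H,T$ are continuous in $\overline D$, $H$ is holomorphic in $D$, and
\[
\sup_D|g_n|\le2\max_{\partial D}|g_n|,\qquad \sup_D|T|\le\kappa\max_{\partial D}|g_n| .
\]
\item[(ii)] The number $ig_n(s)$ is real. If it is zero, then $g_{n+1}$ is bounded in $D$.
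\end{itemize}
\end{lemma}

\begin{proof}
For simplicity we write the proof for $s=0$. Suppose that $|\partial u(z)|\le\phi(|z|)$ in $D$, with $\phi$ nondecreasing. Integrating along vertical segments we get $|u(z)|\le2|y|\phi(|z|)$. Therefore $f:=1_D\,z^{-n}\bar\partial\partial u$ satisfies
\begin{equation}\label{eq:fbound}
|f(z)|\le\tfrac\lambda2\,|y|\,q(z)\,|z|^{-n}\phi(|z|).
\end{equation}

(i) Let $M=\sup_D|g_n|$ and take $\phi(t)=Mt^n$. Then $T=\cC f$ is continuous and $|T|\le\kappa M/(2\pi)$. The function $H=g_n-T$ is bounded and holomorphic in $D\setminus\{0\}$, hence holomorphic in $D$. The maximum principle for $H$ gives $M\le\max_{\partial D}|g_n|+\kappa M/\pi$, and both estimates follow.

(ii) On the real axis $\partial u=-\frac i2\partial_yu$, so $ig_n(0)$ is real. Suppose that $g_n(0)=0$. For $\delta>0$ let $M_\delta=\sup_D|g_n(z)|/(|z|+\delta)$, which is finite. We use \eqref{eq:fbound} with $\phi(t)=M_\delta t^n(t+\delta)$, together with
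\[
\frac{|z|(|w|+\delta)}{|w||z-w|}\le\frac{|z|+\delta}{|z-w|}+\frac\delta{|w|}.
\]
This gives
\[
|T(z)-T(0)|\le\frac1\pi\int_D\frac{|f(w)|\,|z|}{|w||z-w|}\dd w\le\frac\kappa\pi\,M_\delta(|z|+\delta).
\]
We also have $|H(z)-H(0)|\le C_0|z|$, with $C_0$ independent of $\delta$. Since $H(0)+T(0)=0$, it follows that $M_\delta\le C_0+M_\delta/\pi$. Letting $\delta\to0$ we see that $g_{n+1}$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
Fix $D=D_\rho(0)$ with $\lambda\kappa(D)\le1$. The function $g_0$ is bounded by Lemma \ref{lem:C1}. If every $g_n$ were bounded, Lemma \ref{lem:HW} (i) would give $|\partial u(z)|\le2(|z|/\rho)^n\max_{\partial D}|\partial u|$ for all $n$, so that $u=0$ in $D$. This contradicts the unique continuation property of $-\Delta u=\lambda qu$ in $\HH$, where $q$ is locally bounded \cite{Carleman}.

Let $n$ be the largest index such that $g_n$ is bounded. By Lemma \ref{lem:HW}, $g_n$ is continuous and $ig_n(0)\in\R\setminus\{0\}$. As $\partial\psi_j=jz^{j-1}/(2i)$, the statement holds with $j=n+1$ and $\beta=2ig_n(0)/j$.
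\end{proof}

\section{Reduction to a local Hermitian form}\label{sec:reduction}

Let $\eta<1/4$ and $B=D_{2\eta}(\xi)\cap\HH$. Let $\chi\in C_c^\infty(D_{2\eta}(\xi))$ be real, equal to $1$ near $S$, with $|\chi|\le 1$ and $|\nabla\chi|\le C/\eta$. We consider functions $u\in H^1(B)$ which vanish on $\R$ and for which
\[
N(u)=\Big(\int_B|\nabla u|^2+y^2|\Delta u|^2\Big)^{1/2}
\]
is finite. For such $u$ and $\phi\in\cX$ we set
\[
L_u(\phi)=\int\nabla u\cdot\nabla(\chi\bar\phi)+\chi\bar\phi\,\Delta u .
\]
By \eqref{eq:hardy}, $|L_u(\phi)|\le CN(u)\|\nabla\phi\|_2$, and similarly $\|\nabla(\chi u)\|_2\le CN(u)$. The functional $L_u$ vanishes on $\cD$, so it does not depend on $\chi$. By the Riesz theorem in $\cD_\zeta$ there is a unique $W_u\in\cX$ such that
\begin{equation}\label{eq:W}
W_u+\chi u\in\cD_\zeta,\qquad \int\nabla W_u\cdot\nabla\bar\phi=-L_u(\phi)\quad\text{for all }\phi\in\cD_\zeta .
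\end{equation}
It depends linearly on $u$, and $\|\nabla W_u\|_2\le CN(u)$. We define the Hermitian form
\[
\cE_\zeta(u,v)=\int\nabla W_u\cdot\nabla\overline{W_v}+L_u(W_v)+\overline{L_v(W_u)} .
\]
It does not involve $q$, it is invariant under simultaneous real translations and dilations of $\zeta,u,v$, and
\begin{equation}\label{eq:Ebound}
|\cE_\zeta(u,v)|\le CN(u)N(v).
\end{equation}
Taking $\phi=W_v+\chi v$ in \eqref{eq:W} and using $L_u(\chi v)=0$, we obtain the alternative expression
\begin{equation}\label{eq:Ealt}
\cE_\zeta(u,v)=\int\nabla\chi\cdot\big(W_u\nabla\bar v-\bar v\,\nabla W_u\big)+\int\chi\,W_u\,\Delta\bar v .
\end{equation}

Let $\eps=\eps(\eta)$ be defined by $\eps^2=\eta+\sup_{0<y<\sqrt\eta}y^2q$. By \eqref{eq:q}, $\eps\to0$ as $\eta\to0$.

\begin{lemma}\label{lem:small}
We have $\|W_u\|\le C\eps N(u)$.
\end{lemma}

\begin{proof}
By \eqref{eq:hardy}, the integral of $q|W_u|^2$ over $\HH\cap D_{\sqrt\eta}(\xi)$ is at most $4\eps^2\|\nabla W_u\|_2^2$. By \eqref{eq:W}, $W_u$ is harmonic in $\HH\setminus S$. It vanishes on $\R$ and has finite energy, so for $|z-\xi|>\eta$ it is a series in the functions $\Im(z-\xi)^{-n}$, $n\ge1$. Hence its energy outside $D_{\sqrt\eta}(\xi)$ is at most $\eta\|\nabla W_u\|_2^2$. The Hardy inequality on half circles centered at $\xi$ now gives
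\[
\int_{\HH\setminus D_{\sqrt\eta}(\xi)}q|W_u|^2\le C\int_{\HH\setminus D_{\sqrt\eta}(\xi)}\frac{|W_u|^2}{y^2}\le C\eta\|\nabla W_u\|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:resolvent}
For $f\in\cH$ we have $K_\zeta f-Kf=W_{Kf}$, and consequently $\|K_\zeta-K\|\le C\eps$. For $u,v\in E$ we have $\cE_\zeta(u,v)=-\lambda\langle W_u,v\rangle$.
\end{lemma}

\begin{proof}
Let $u=Kf$. Then $N(u)\le C\|f\|$ by \eqref{eq:q} and \eqref{eq:Kbound}. If $\phi\in\cD_\zeta$, then $(1-\chi)\phi\in\cD$, and so $\int\nabla u\cdot\nabla\bar\phi=L_u(\phi)+\langle f,\phi\rangle$. Adding \eqref{eq:W} shows that $u+W_u=K_\zeta f$. The norm estimate follows from Lemma \ref{lem:small}.

Now let $u,v\in E$. We test the equation of $v$ with $(1-\chi)W_u\in\cD$, we test \eqref{eq:W} with $(1-\chi)v\in\cD\cap\cD_\zeta$, and we subtract. The result is
\[
\int\nabla\chi\cdot\big(W_u\nabla\bar v-\bar v\,\nabla W_u\big)=-\lambda\int q(1-\chi)W_u\bar v .
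\]
Inserting this in \eqref{eq:Ealt} proves the last claim.
\end{proof}

In particular $\lambda_n^a\to\lambda_n$ for every $n$ as $\eta\to0$. Let $\Pi$ be the orthogonal projection of $\cH$ onto the span of the eigenfunctions of $K_\zeta$ associated with $\lambda_k^a,\dots,\lambda_{k+m-1}^a$. For $u,v\in E$ we set
\[
G(u,v)=\langle\Pi u,\Pi v\rangle,\qquad \cA(u,v)=\langle(K_\zeta^{-1}-\lambda)\Pi u,\Pi v\rangle .
\]

\begin{proposition}\label{prop:reduction}
As $\eta\to0$, the form $G$ converges to the scalar product of $E$. For small $\eta$, the eigenvalues of $\cA$ relative to $G$ are exactly $\lambda_k^a-\lambda,\dots,\lambda^a_{k+m-1}-\lambda$, and for all $u,v\in E$
\begin{gather}
\|u-\Pi u\|\le C\eps N(u),\label{eq:proj}\\
|\cA(u,v)-\cE_\zeta(u,v)|\le C\eps^2N(u)N(v).\label{eq:reduction}
\end{gather}
\end{proposition}

\begin{proof}
For $u\in E$, Lemma \ref{lem:resolvent} gives $(\lambda K_\zeta-1)u=W_u$. For small $\eta$, the spectrum of $K_\zeta$ on the kernel of $\Pi$ stays at a fixed distance from $1/\lambda$. Hence $\|u-\Pi u\|\le C\|W_u\|$, which implies \eqref{eq:proj}. Thus $\Pi$ maps $E$ isomorphically onto its $m$-dimensional range, and the first two assertions follow.

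On that range $K_\zeta^{-1}$ is uniformly bounded, and
\[
K_\zeta^{-1}-\lambda=-\lambda(\lambda K_\zeta-1)+(\lambda K_\zeta-1)K_\zeta^{-1}(\lambda K_\zeta-1).
\]
Since $\Pi$ commutes with $K_\zeta$, we deduce
\[
\cA(u,v)=-\lambda\langle W_u,v\rangle+\lambda\langle W_u,v-\Pi v\rangle+\langle K_\zeta^{-1}\Pi W_u,\Pi W_v\rangle .
\]
The first term equals $\cE_\zeta(u,v)$. The other two are bounded by $C\|W_u\|\|W_v\|$, and Lemma \ref{lem:small} concludes the proof.
\end{proof}

Let $u\in E$ and let $\psi$ be a harmonic polynomial vanishing on $\R$. In $B$ we have $|y\Delta u|\le C\eps^2\sup_B|\nabla u|$, and therefore
\begin{equation}\label{eq:N}
N(u-\psi)\le C\eta\Big(\sup_B|\nabla(u-\psi)|+\eps^2\sup_B|\nabla u|\Big).
\end{equation}
Since $|z|\le3r$ in $B$, Proposition \ref{prop:order} implies that, uniformly in $\theta$,
\begin{equation}\label{eq:Norder}
N(\psi_j)\le C\eta r^{j-1},\qquad N(u_n-\beta_n\psi_{j_n})=o(\eta r^{j_n-1})\quad\text{as }\zeta\to0 .
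\end{equation}

\section{The limit profiles}\label{sec:profile}

In this section $u$ and $v$ are harmonic polynomials vanishing on $\R$. For them, the definitions of $L_u$, $W_u$ and $\cE_\zeta$, and formula \eqref{eq:Ealt}, make sense for every $\zeta\in\HH$, every segment $S$, and every compactly supported cut-off $\chi$ equal to $1$ near $S$. Let
\[
F(z)=(z-\zeta)^\alpha(z-\bar\zeta)^{1-\alpha}
\]
be the branch which is holomorphic outside $S$ and its mirror image, and satisfies $F(z)\sim z$ at infinity.

\begin{lemma}\label{lem:profile}
Let $R$ be a polynomial in $z$ and let $h=FR$. Write $h=f+\sum_{l\ge1}b_lz^{-l}$ near infinity, with $f$ a polynomial, and set $u(z)=\frac1{2i}(f(z)-f(\bar z))$. Then
\[
u+W_u=U:=\frac{h(z)-h(\bar z)}{2i},\qquad \cE_\zeta(u,\psi_l)=\pi l\,b_l .
\]
\end{lemma}

\begin{proof}
After a counterclockwise turn of $z$ around $\zeta$, the function $h(z)$ is multiplied by $e^{2\pi i\alpha}$. At the same time $\bar z$ turns clockwise around $\bar\zeta$, so that $h(\bar z)$ is multiplied by $e^{-2\pi i(1-\alpha)}=e^{2\pi i\alpha}$. Hence $U$ is harmonic and continues across $S$ with this factor.

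The gradient of $U$ is square integrable near $\zeta$, because $0<\alpha<1$. Near every real point $U$ has bounded gradient and $U=O(y)$. This includes the endpoint of $S$, since $h$ extends holomorphically to a neighborhood of that point from either side. Near infinity, $W:=U-u=\sum_lb_l\Im z^{-l}$. Thus $W\in\cX$ and $W+\chi u\in\cD_\zeta$.

If $\phi\in\cD_\zeta$ is a test function, the field $\bar\phi\,\nabla U$ is smooth and has compact support, so $\int\nabla U\cdot\nabla\bar\phi=0$. Also $\int\nabla u\cdot\nabla\bar\phi=L_u(\phi)$. By density $W$ solves \eqref{eq:W}, that is $W=W_u$.

Finally, we use \eqref{eq:Ealt} with a radial $\chi$ equal to $1$ on a large disk. On each large half circle $|z|=\rho$, the integral of $W\partial_\rho\psi_l-\psi_l\partial_\rho W$ equals $-\pi lb_l$. Since $\int\chi'(\rho)\dd\rho=-1$, we get $\cE_\zeta(u,\psi_l)=\pi lb_l$.
\end{proof}

\begin{lemma}\label{lem:formula}
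For every choice of $S$ and all $j,l\ge1$, we have $\cE_\zeta(\psi_j,\psi_l)=\cE_{jl}(\zeta)$, as defined in \eqref{eq:Ejl}. In particular $\cE_{11}(\zeta)=2\pi\alpha(1-\alpha)\eta^2$.
\end{lemma}

\begin{proof}
Let $c_n=r^nP_n(\theta)$, so that $1/F=\sum_{n\geq0}c_nz^{-n-1}$ near infinity. Choose $R=\sum_{n=0}^{j-1}c_nz^{j-1-n}$, the polynomial part of $z^j/F$. Then
\[
h=FR=z^j-c_j+\sum_{l\ge1}b_lz^{-l},
\]
and the function $u$ of Lemma \ref{lem:profile} is $\psi_j$.

Let $F^*(z)=\overline{F(\bar z)}$. Both $F^*F=(z-\zeta)(z-\bar\zeta)$ and $F^*F'$ are polynomials. Hence so is
\[
F^*(zh'-jh)=F^*F\,(zR'-jR)+zF^*F'R .
\]
This polynomial takes the value $-jr^2c_{j-1}$ at $0$ and is $jc_jz+O(1)$ at infinity. It is therefore equal to $j(c_jz-r^2c_{j-1})$. Dividing by $F^*$ we find
\[
jc_j-\sum_{l\ge1}(j+l)b_lz^{-l}=j(c_jz-r^2c_{j-1})\sum_{n\ge0}\bar c_nz^{-n-1}.
\]
Thus $(j+l)b_l=j(r^2c_{j-1}\bar c_{l-1}-c_j\bar c_l)$, and Lemma \ref{lem:profile} gives \eqref{eq:Ejl}. The value of $\cE_{11}$ follows from $c_0=1$ and $c_1=\xi+i(2\alpha-1)\eta$.
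\end{proof}

The next lemma extends to every $\alpha$ the sign properties found in \cite{AFNN}. We denote by $\partial_{\mathbf n}$ the normal derivative on $S$.

\begin{lemma}\label{lem:sign}
Let $u\not\equiv0$. If $u=0$ on $S$, then $\cE_\zeta(u,u)<0$. If $\partial_{\mathbf n}u=0$ on $S$, then $\cE_\zeta(u,u)>0$.
\end{lemma}

\begin{proof}
By Green's formula, $L_u(\phi)=\int_S\partial_{\mathbf n}u\,(\bar\phi_+-\bar\phi_-)\dd s$ for a suitable orientation. If $W_u=0$, then \eqref{eq:W} forces $u=\partial_{\mathbf n}u=0$ on $S$, hence $u\equiv0$. So $W_u\ne0$.

If $u=0$ on $S$, then $W_u\in\cD_\zeta$ and $L_u(W_u)=-\|\nabla W_u\|_2^2$, so that $\cE_\zeta(u,u)=-\|\nabla W_u\|_2^2$. If $\partial_{\mathbf n}u=0$ on $S$, then $L_u=0$ and $\cE_\zeta(u,u)=\|\nabla W_u\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:jacobi}
For every $n\ge1$,
\[
\det\big(\cE_{jl}(\zeta)\big)_{j,l\le n}=\prod_{l=1}^n(-1)^{l-1}\gamma_l\,\eta^{2l}.
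\]
\end{lemma}

\begin{proof}
The passage from the functions $\psi_l$ to the functions $\psi_l(\cdot-\xi)$ is triangular with unit diagonal. By translation and dilation it is then enough to take $\zeta=i$ and $S=[0,i]$.

On each side of the segment $z=it$, $|t|<1$, the function $F$ is a constant multiple of $\varrho(t)=(1-t)^\alpha(1+t)^{1-\alpha}$. Shrinking the contour of Cauchy's formula onto this segment, we get in Lemma \ref{lem:profile}
\[
b_l=C_\alpha\int_{-1}^1R(it)\,(it)^{l-1}\varrho(t)\dd t ,
\]
with $C_\alpha$ independent of $R$ and $l$. For $R=1$ we know that $b_1=2\alpha(1-\alpha)$, while $\int_{-1}^1\varrho\dd t=2\pi\alpha(1-\alpha)/\sin(\pi\alpha)$. So $C_\alpha=\sin(\pi\alpha)/\pi$.

Let $J$ be the monic Jacobi polynomial of degree $n-1$ for the weight $\varrho$. By \cite[(4.3.3), (4.21.6)]{Szego},
\[
\int_{-1}^1J^2\varrho\dd t=2\,\frac{4^n(n!)^2}{((2n)!)^2}\,\Gamma(n+\alpha)\Gamma(n+1-\alpha).
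\]
Choose $R(it)=i^{n-1}J(t)$. Since $R$ is monic, $u-\psi_n$ is a combination of $\psi_1,\dots,\psi_{n-1}$. By orthogonality $\cE_i(u,\psi_l)=0$ for $l<n$, and
\[
\cE_i(u,\psi_n)=(-1)^{n-1}n\sin(\pi\alpha)\int_{-1}^1J^2\varrho\dd t=(-1)^{n-1}\gamma_n .
\]
By a row operation, the determinant of order $n$ is $(-1)^{n-1}\gamma_n$ times that of order $n-1$.
\end{proof}

For tangential approach we need a basis adapted to the point $1$. Given $j_1<\dots<j_m$, there is for each $n$ a unique polynomial $f_n=\sum_{l\le n}t_lz^{j_l}$, with $t_n=1$, such that $f_n'=O((z-1)^{n-1})$. Indeed, this condition says that $\sum_lt_lj_l\,Y(j_l)=0$ for all polynomials $Y$ of degree at most $n-2$, which is a real Vandermonde system. Then $f_n^{(n)}(1)=\sum_lt_lj_l\,Y(j_l)$ for every monic $Y$ of degree $n-1$. Taking $Y(t)=\prod_{l<n}(t-j_l)$ we obtain
\begin{equation}\label{eq:fn}
f_n'(z)=n\nu_n(z-1)^{n-1}+O((z-1)^n),
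\end{equation}
with $\nu_n$ as in \eqref{eq:constants}.

\begin{lemma}\label{lem:minors}
The function $\cM_n$ extends continuously to $[0,\pi]$ and has finitely many zeros. Moreover,
\[
\cM_n(0)=\cM_n(\pi)=\prod_{l\le n}(-1)^{l-1}\gamma_l\nu_l^2,\qquad
\cM_n(\pi/2)\prod_{l\le n}(-1)^{j_l-1}>0 .
\]
\end{lemma}

\begin{proof}
Let $\zeta=1+i\eta$ with $\eta\to0$. By \eqref{eq:fn}, $N(\Im f_l-\nu_l\psi_l(\cdot-1))=O(\eta^{l+1})$. Hence, by \eqref{eq:Ebound},
\[
\cE_\zeta(\Im f_l,\Im f_{l'})=\eta^{l+l'}\big(\nu_l\nu_{l'}\cE_{ll'}(i)+O(\eta)\big).
\]
Replacing $\psi_{j_l}$ by $\Im f_l$ does not change the leading principal minors. So Lemma \ref{lem:jacobi} gives the limit of $\cM_n$ at $0$. From \eqref{eq:Pn} we have $P_l(\pi-\theta)=(-1)^l\overline{P_l(\theta)}$, whence $\cM_n(\pi-\theta)=\cM_n(\theta)$.

Now let $\zeta=i$. On $S=[0,i]$ we have $\partial_{\mathbf n}\psi_j=0$ for odd $j$, and $\psi_j=0$ for even $j$. By Lemma \ref{lem:sign}, $\cE_i$ is positive definite on the span of the $\psi_{j_l}$, $l\le n$, with $j_l$ odd, and negative definite on the span of the remaining ones. It is therefore nondegenerate on their sum, with as many negative eigenvalues as there are even orders. This gives the sign of $\cM_n(\pi/2)$.

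Finally, $\det(\cE_{j_lj_{l'}}(\xi+i))_{l,l'\le n}$ is a polynomial in $\xi=\cot\theta$ which does not vanish at $\xi=0$. So it has finitely many zeros.
\end{proof}

\section{Asymptotics of the eigenvalues}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:simple}}
Here $m=1$ and $j_1=j$. By Proposition \ref{prop:reduction}, \eqref{eq:Ebound}, \eqref{eq:Norder} and Lemma \ref{lem:formula},
\[
\lambda_k^a-\lambda_k=\frac{\cA(u_1,u_1)}{G(u_1,u_1)}=\beta^2\cE_{jj}(\zeta)+o(\eta^2r^{2j-2}).
\]
Since $\cE_{jj}(\zeta)=\eta^2r^{2j-2}Q_j(\theta)$, this is \eqref{eq:simple}. We have $Q_j=\cM_1$, so Lemma \ref{lem:minors} shows that $Q_j$ is continuous in $[0,\pi]$, with value $\gamma_1j^2=2\pi\alpha(1-\alpha)j^2$ at the endpoints.

For $\xi=\cot\theta$ we have $\cE_{jj}(\xi+i)=(1+\xi^2)^{j-1}Q_j(\theta)$. This is a real polynomial in $\xi$, of degree at most $2j-2$ because $Q_j$ is bounded. Take $\theta=n\pi/(2j)$ with $1\le n\le 2j-1$, and $S=[0,\zeta]$. On $S$ we have $\partial_{\mathbf n}\psi_j=0$ if $n$ is odd, and $\psi_j=0$ if $n$ is even. Lemmas \ref{lem:formula} and \ref{lem:sign} give
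\[
(-1)^{n-1}Q_j\Big(\frac{n\pi}{2j}\Big)>0 .
\]
Thus each of the $2j-2$ intervals between these angles contains a zero. By the bound on the degree, these zeros are simple and there are no others.\qed

\subsection{Proof of Theorem \ref{thm:multiple}}
When the pole moves tangentially, $u_1,\dots,u_m$ are all close to multiples of $y$ in $B$, and \eqref{eq:Norder} is too weak to see the smaller branches. We first construct a basis adapted to the foot $\xi$ of the crack. Functions are again extended to $\C$ as odd functions of $y$.

\begin{lemma}\label{lem:adapted}
For small real $\xi\ne0$ there are real functions $v_n=u_n+\sum_{l<n}O(|\xi|^{j_n-j_l})\,u_l$ in $E$ such that, as $\xi\to0$,
\[
\partial v_n(z)=\frac{\beta_n\xi^{j_n-1}}{2i}\Big(f_n'(z/\xi)+o(1)\,|z/\xi-1|^{n-1}\Big)
\]
uniformly for $|z-\xi|\le|\xi|/2$.
\end{lemma}

\begin{proof}
Let $D=D_{1/2}(1)$. We consider families $w^\xi(z)=u^\xi(\xi z)$, with $u^\xi\in E$ real. We say that such a family is \emph{$n$-flat with limit $f$}, where $f$ is a polynomial, if $2i\,\partial w^\xi\to f'$ uniformly in $\overline D$ and $\partial w^\xi/(z-1)^n$ is bounded in $D$ for each $\xi$. We claim that in this case
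\begin{equation}\label{eq:flat}
\frac{2i\,\partial w^\xi}{(z-1)^n}\to\frac{f'}{(z-1)^n}\quad\text{uniformly in }\overline D ,
\end{equation}
and that the limit is holomorphic. The convergence is clear on $\partial D$. Apply Lemma \ref{lem:HW} (i) to $u^\xi$ in $D_{|\xi|/2}(\xi)$, where $\kappa\to0$ by \eqref{eq:kappa}. It shows that the left hand side of \eqref{eq:flat} is a holomorphic function plus a term which tends to $0$ uniformly. The claim follows from the maximum principle.

We construct, by induction on $n$, families $w_n^\xi$ which are $(n-1)$-flat with limit $f_n$. By Proposition \ref{prop:order}, the family $u_n(\xi z)/(\beta_n\xi^{j_n})$ is $0$-flat with limit $z^{j_n}$; for $n=1$ this is $w_1^\xi$. Suppose that $w^\xi$ is $(l-1)$-flat for some $l<n$. By \eqref{eq:flat} and \eqref{eq:fn}, the values at $z=1$ of $2i\,\partial w^\xi/(z-1)^{l-1}$ and of $2i\,\partial w_l^\xi/(z-1)^{l-1}$ converge, the second one to $l\nu_l\ne0$. They are real by Lemma \ref{lem:HW} (ii). So their ratio $c^\xi$ is real and converges, and $w^\xi-c^\xi w_l^\xi$ is $l$-flat, again by Lemma \ref{lem:HW} (ii).

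Starting from $u_n(\xi z)/(\beta_n\xi^{j_n})$ and performing this step for $l=1,\dots,n-1$, we reach an $(n-1)$-flat family $w_n^\xi$. Its limit is $z^{j_n}$ plus a combination of $z^{j_1},\dots,z^{j_{n-1}}$, and has derivative $O((z-1)^{n-1})$. Hence the limit is $f_n$. The functions $v_n(z)=\beta_n\xi^{j_n}w_n^\xi(z/\xi)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiple}]
By compactness and the continuity of $\cM_n$, it is enough to consider sequences $\zeta\to0$ along which $\theta\to\theta_*\in[0,\pi]$. Set $d_n=\beta_1^2\cdots\beta_n^2\cM_n(\theta_*)$ and $d_0=1$. Observe that $\omega_{n+1}/\omega_n\le\eta^2\to0$.

{\bf Step 1.} We claim that there is a basis $v_1,\dots,v_m$ of $E$, with $v_n\to u_n$, such that
\begin{equation}\label{eq:graded}
\cA(v_l,v_{l'})=O(\sqrt{\omega_l\omega_{l'}}),\qquad
\det\big(\cA(v_l,v_{l'})\big)_{l,l'\le n}=\omega_1\cdots\omega_n\,(d_n+o(1)).
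\end{equation}
If $0<\theta_*<\pi$, then $\omega_n$ is comparable to $r^{2j_n}$ and we take $v_n=u_n$. Indeed, \eqref{eq:reduction}, \eqref{eq:Ebound} and \eqref{eq:Norder} give
\[
\cA(u_l,u_{l'})=\beta_l\beta_{l'}\cE_{j_lj_{l'}}(\zeta)+o(r^{j_l+j_{l'}}).
\]
If $\theta_*\in\{0,\pi\}$, then $\eta/|\xi|\to0$ and $|\xi|\sim r$, and we take the basis of Lemma \ref{lem:adapted}. By \eqref{eq:fn} and \eqref{eq:N},
\[
N\big(v_n-\beta_n\nu_n\xi^{j_n-n}\psi_n(\cdot-\xi)\big)=o(\sqrt{\omega_n}),\qquad N(v_n)=O(\sqrt{\omega_n}).
\]
Hence \eqref{eq:reduction} and \eqref{eq:Ebound} yield
\[
\cA(v_l,v_{l'})=\beta_l\beta_{l'}\nu_l\nu_{l'}\,\xi^{j_l-l+j_{l'}-l'}\eta^{l+l'}\big(\cE_{ll'}(i)+o(1)\big).
\]
Now \eqref{eq:graded} follows from Lemmas \ref{lem:jacobi} and \ref{lem:minors}.

{\bf Step 2.} We identify $\cA$ and $G$ with their matrices in this basis, so that $G\to\mathrm{Id}$. The numbers $\delta_n$ are the eigenvalues of $G^{-1}\cA$. By the Cauchy--Binet formula,
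\[
e_n=\sum_{|I|=|I'|=n}\det(G^{-1})_{II'}\,\det\cA_{I'I},
\]
where $I,I'$ are subsets of $\{1,\dots,m\}$ and the subscripts denote submatrices. By \eqref{eq:graded}, every term is $o(\omega_1\cdots\omega_n)$, except the one with $I=I'=\{1,\dots,n\}$. This proves \eqref{eq:symmetric}.

{\bf Step 3.} Fix $n$ and consider the polynomial
\[
\frac{\omega_n^{n-1}}{\omega_1\cdots\omega_{n-1}}\prod_{l=1}^m\Big(X-\frac{\delta_l}{\omega_n}\Big)
=\sum_{l=0}^m(-1)^l\frac{e_l\,\omega_n^{n-1-l}}{\omega_1\cdots\omega_{n-1}}\,X^{m-l},\qquad e_0=1.
\]
By \eqref{eq:symmetric} it converges to $(-1)^{n-1}X^{m-n}(d_{n-1}X-d_n)$. If $d_{n-1}\ne0$, Hurwitz's theorem shows that $n-1$ roots tend to infinity, $m-n$ roots tend to $0$, and the remaining one tends to $d_n/d_{n-1}$. Since the $\delta_l$ are ordered by modulus, this is \eqref{eq:branch}.

The exceptional directions are the zeros of $\cM_1\cdots\cM_m$. Outside them the $\delta_n$ have different orders of magnitude, so they are distinct. The finiteness of the exceptional set and assertions (i) and (ii) follow from Lemma \ref{lem:minors}. Assertion (iii) follows from Lemma \ref{lem:jacobi}.
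\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}
Consider a sequence of poles with $\dist(a,\partial\Omega)\to0$. After passing to a subsequence and composing $\Phi$ with an automorphism of $\HH$, we may assume that $\zeta\to0$. The function $\varphi_1$ has constant sign, whereas $\psi_j$ changes sign in $\HH$ for $j\ge2$. So $\varphi_1$ has order $1$, and $\varphi_1(a)/\eta$ has a finite nonzero limit.

For $u\in E$, Lemma \ref{lem:C1} and \eqref{eq:N} give
\[
N\big(u-\partial_yu(0)\,\psi_1\big)=o(\eta),\qquad u(\zeta)=\partial_yu(0)\,\eta+o(\eta).
\]
By Proposition \ref{prop:reduction} and Lemma \ref{lem:formula}, in the basis $\varphi_n\circ\Phi$, $k\le n\le k+m-1$, the matrix of $\cA$ is
\[
2\pi\alpha(1-\alpha)\,\varphi_n(a)\varphi_{n'}(a)+o(\eta^2),
\]
and that of $G$ is $\mathrm{Id}+o(1)$. The main term is nonnegative, has rank at most one, and has trace $2\pi\alpha(1-\alpha)\sum_n\varphi_n(a)^2$. The statement follows from the min-max principle.\qed

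\section{Proof of Theorem \ref{thm:curves}}\label{sec:curves}

Let $u=\varphi_k\circ\Phi$ and $\Lambda(\zeta)=\lambda_k^{\Phi(\zeta)}$. This eigenvalue is simple for small $\eta$. By Theorem \ref{thm:simple}, as $\rho\to0$,
\begin{equation}\label{eq:rescaled}
\rho^{-2j}\big(\Lambda(\rho\zeta)-\lambda_k\big)\to\beta^2\cE_{jj}(\zeta)
\end{equation}
locally uniformly in $\HH$. We show that the convergence is in fact $C^1_{loc}$.

{\bf Step 1.} Derivative of the eigenvalue. Fix $\sigma_0\in C_c^\infty(D_{1/2}(0))$, real and equal to $1$ near $0$, and let $\sigma(z)=\sigma_0((z-\zeta)/\eta)$. For small $t\in\R^2$, the map $z\mapsto z+\sigma(z)t$ is a diffeomorphism of $\HH$ which sends $\zeta$ to $\zeta+t$. The shape of the crack does not affect the spectrum, so this map carries the problem with pole $\zeta+t$ to a problem on $\cD_\zeta$. Since $q\in C^1(\HH)$, the two quadratic forms of the new problem are $C^1$ functions of $t$ in operator norm. By the implicit function theorem the simple eigenvalue $\Lambda$ is $C^1$.

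Let $\varphi\in\cD_\zeta$ be a normalized eigenfunction and let $e$ be a unit vector. Differentiating the two forms at $t=0$ and integrating the second by parts, we get
\begin{equation}\label{eq:derivative}
\partial_e\Lambda(\zeta)=I_e(\varphi)+\Lambda\int q\,\sigma\,e\cdot\nabla|\varphi|^2,
\end{equation}
where
\[
I_e(\varphi)=\int(e\cdot\nabla\sigma)|\nabla\varphi|^2-2\Re\big[(\nabla\sigma\cdot\nabla\varphi)(e\cdot\nabla\bar\varphi)\big].
\]
By the Hardy inequality on the vertical segments of $B$, the last term in \eqref{eq:derivative} is bounded by $C\eps^2\eta^{-1}\|\nabla\varphi\|_{L^2(B)}^2$.

{\bf Step 2.} Convergence of the derivatives. Let $\theta$ stay in a compact subset of $(0,\pi)$, and take $\varphi=\Pi u/\|\Pi u\|$. We have $\Pi u=\Lambda K_\zeta\Pi u$ and $u+W_u=\lambda_kK_\zeta u$. Hence \eqref{eq:Kbound}, \eqref{eq:proj} and \eqref{eq:simple} give
\[
\|\nabla(\Pi u-u-W_u)\|_2\le C\|\Lambda\Pi u-\lambda_ku\|=o(r^j).
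\]
Let $U=\psi_j+W_{\psi_j}$. Using \eqref{eq:Norder} and $\|\Pi u\|\to1$, we obtain
\[
\|\nabla(\varphi-\beta U)\|_{L^2(B)}=o(r^j),\qquad \|\nabla U\|_{L^2(B)}=O(r^j).
\]
Thus \eqref{eq:derivative} becomes $\partial_e\Lambda(\zeta)=\beta^2I_e(U)+o(r^{2j-1})$. By scaling, $I_e(U)$ is a homogeneous function of $\zeta$ of degree $2j-1$. So the gradients of the left hand side of \eqref{eq:rescaled} converge locally uniformly, necessarily to the gradient of the limit.

{\bf Step 3.} Conclusion. The zeros $\theta_n$ of $\theta\mapsto\cE_{jj}(e^{i\theta})$ are simple. Choose small disjoint closed intervals centered at them, on which the derivative of this function does not vanish. By Step 2, for small $r$ the function $\theta\mapsto\Lambda(re^{i\theta})-\lambda_k$ has nonzero derivative and changes sign on each interval. It therefore has exactly one zero $\Theta_n(r)$ there. The implicit function theorem shows that $\Theta_n$ is $C^1$, and $\Theta_n(r)\to\theta_n$ by \eqref{eq:rescaled}.

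On the rest of $[0,\pi]$, including the endpoints, $Q_j$ is bounded away from zero. There, by \eqref{eq:simple}, $\Lambda-\lambda_k$ has the sign of $Q_j(\theta)$ for small $r$. This completes the proof.\qed

\appendix

\section{Smooth boundary points and corners}\label{app}

Let $\Omega$ be a Jordan domain of class $C^{1,\tau}$, $\tau>0$, and let $b\in\partial\Omega$. We choose $\Phi$ with $\Phi(0)=b$. By the Kellogg--Warschawski theorem \cite[Section 3.3]{Pommerenke}, $\Phi$ is $C^1$ up to the real axis with $\Phi'\ne0$, and we may assume that $|\Phi'(0)|=1$. Then $r\sim|a-b|$ and $\eta\sim\dist(a,\partial\Omega)$, while $\theta$ differs by $o(1)$ from the angle $\theta_a$ between $a-b$ and the oriented tangent at $b$. Since $Q_j$ is continuous in $[0,\pi]$, formula \eqref{eq:simple} reads
\[
\lambda_k^a-\lambda_k=\dist(a,\partial\Omega)^2\,|a-b|^{2j-2}\big(\beta^2Q_j(\theta_a)+o(1)\big)\qquad\text{as }a\to b ,
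\]
where $Q_j$ is extended continuously beyond $[0,\pi]$.

Now let $\Omega$ be the sector $\{0<|x|<1,\ 0<\arg x<\vartheta_0\}$, with $0<\vartheta_0\le2\pi$. We take $\Phi=\Psi^{\vartheta_0/\pi}$, where $\Psi$ maps $\HH$ onto the upper half disk, $\Psi(0)=0$ and $\Psi'(0)=1$. By reflection $\Psi$ is holomorphic near $0$ and real on the real axis. Setting $\theta_a=\pi\arg a/\vartheta_0$, we obtain from \eqref{eq:simple}
\[
\lambda_k^a-\lambda_k=|a|^{2j\pi/\vartheta_0}\sin^2\theta_a\,\big(\beta^2Q_j(\theta_a)+o(1)\big)\qquad\text{as }a\to0 .
\]
For $\alpha=1/2$, one-sided bounds at the vertex of a convex sector, along nodal lines or along the bisector, are stated in \cite[Appendix A]{NNT}. The formula above gives the leading term for every opening, direction and circulation.

\begin{thebibliography}{99}

\bibitem{AF1} L. Abatangelo and V. Felli, \emph{Sharp asymptotic estimates for eigenvalues of Aharonov--Bohm operators with varying poles}, Calc. Var. Partial Differential Equations 54 (2015), 3857--3903.

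\bibitem{AF2} L. Abatangelo and V. Felli, \emph{On the leading term of the eigenvalue variation for Aharonov--Bohm operators with a moving pole}, SIAM J. Math. Anal. 48 (2016), 2843--2868.

\bibitem{AFL} L. Abatangelo, V. Felli and C. L\'ena, \emph{Eigenvalue variation under moving mixed Dirichlet--Neumann boundary conditions and applications}, ESAIM Control Optim. Calc. Var. 26 (2020), Paper No. 39.

\bibitem{AFNN} L. Abatangelo, V. Felli, B. Noris and M. Nys, \emph{Sharp boundary behavior of eigenvalues for Aharonov--Bohm operators with varying poles}, J. Funct. Anal. 273 (2017), 2428--2487.

\bibitem{AFNN2} L. Abatangelo, V. Felli, B. Noris and M. Nys, \emph{Estimates for eigenvalues of Aharonov--Bohm operators with varying poles and non-half-integer circulation}, Anal. PDE 11 (2018), no. 7; arXiv:1706.05247.

\bibitem{ALM} L. Abatangelo, C. L\'ena and P. Musolino, \emph{Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains}, J. Funct. Anal. 283 (2022), 109718.

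\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury and G. Siclari, \emph{On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications}, arXiv:2608.16788.

\bibitem{BS} A. Bisterzo and G. Siclari, \emph{Quantitative spectral stability for compact operators}, arXiv:2407.20809.

\bibitem{BNNT} V. Bonnaillie-No\"el, B. Noris, M. Nys and S. Terracini, \emph{On the eigenvalues of Aharonov--Bohm operators with varying poles}, Anal. PDE 7 (2014), 1365--1395.

\bibitem{Carleman} T. Carleman, \emph{Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux d\'eriv\'ees partielles \`a deux variables ind\'ependantes}, Ark. Mat. Astr. Fys. 26B (1939), no. 17.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du Laplacien}, Comment. Math. Helv. 61 (1986), 254--270.

\bibitem{FNOS} V. Felli, B. Noris, R. Ognibene and G. Siclari, \emph{Quantitative spectral stability for Aharonov--Bohm operators with many coalescing poles}, arXiv:2306.05008.

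\bibitem{FNS} V. Felli, B. Noris and G. Siclari, \emph{On Aharonov--Bohm operators with multiple colliding poles of any circulation}, arXiv:2406.09942.

\bibitem{FRS} V. Felli, P. Roychowdhury and G. Siclari, \emph{Magnetic Neumann problems with Aharonov--Bohm potentials: boundary asymptotics of eigenvalues and splitting phenomena}, arXiv:2602.14522.

\bibitem{HW} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

\bibitem{Lena} C. L\'ena, \emph{Eigenvalues variations for Aharonov--Bohm operators}, J. Math. Phys. 56 (2015), 011502.

\bibitem{NNT} B. Noris, M. Nys and S. Terracini, \emph{On the eigenvalues of Aharonov--Bohm operators with varying poles: pole approaching the boundary of the domain}, arXiv:1411.5244; published in Comm. Math. Phys. 339 (2015), 1101--1146.

\bibitem{Nys} M. Nys, PhD thesis, 2015, Theorem 2.1.15, as quoted in \cite{AFNN}.

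\bibitem{Pommerenke} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\end{thebibliography}

\end{document}
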